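\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Otil}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\ttot}{t_{\mathrm{total}}}

\title{Dynamic Algorithms Against an Adaptive Adversary:\\ An Elementary Proof of the Generic Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beimel, Kaplan, Mansour, Nissim, Saranurak and Stemmer showed that a dynamic estimation algorithm for an oblivious adversary can be made to withstand $T$ adaptive updates by running $\Otil(\sqrt T)$ copies of it and querying $\Otil(1)$ of them per update. Their proof combines four theorems from differential privacy. We prove the same statement using only the inequalities of Hoeffding and Cauchy--Schwarz. The algorithm is a binary search in which every vote comes from a random copy or from a fair coin. The analysis replaces the votes of a logarithmic number of copies by coins and checks that the adversary can hardly tell.

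We also recover their bounds for global minimum cut, effective resistance and distances, each by a black-box use of the reduction.
\end{abstract}

\section{Introduction}

The guarantee of a randomized data structure is usually proved for a sequence of updates that is fixed before any coin is tossed. A user who reads the answers before choosing the next update falls outside this guarantee, since the answers carry information about the coins. Spending a fresh copy of the data structure on every answer solves the problem, at the price of $T$ copies for $T$ answers. Hassidim et al.~\cite{HKM} discovered, in the streaming model, that about $\sqrt T$ copies are enough when the answers are numbers. Beimel et al.~\cite{BKM} brought this to dynamic algorithms and showed that each answer needs to consult only a few of the copies. The purpose of this paper is to give a short proof of their theorem.

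\medskip
The setting is a game. A function $g$ is fixed, and the \texttt{Adversary} picks an input $x_0$. Then, for $i=1,\dots,T$:
\begin{enumerate}
\item The \texttt{Adversary}, knowing $z_1,\dots,z_{i-1}$, picks an update $u_i$. The input becomes $x_i=u_i(x_{i-1})$.
\item The \texttt{Algorithm} receives $u_i$ and announces an estimate $z_i$ of $g(x_i)$.
\end{enumerate}
Such an adversary is \emph{adaptive}. It is \emph{oblivious} if it commits to $x_0,u_1,\dots,u_T$ at the outset.

\subsection{Our Contributions}

Our main contribution is a new proof of the generic reduction, which is Theorem~3.1 of \cite{BKM}. The full statement appears as Theorem~\ref{thm:main} below.

\begin{theorem}[informal]
If $g$ can be $\gamma$-approximated against an oblivious adversary with total time $\ttot$ for $T$ updates and query time $t_q$, then it can be $\gamma(1+\alpha)$-approximated against an adaptive adversary in total time $\Otil(\sqrt T\,\ttot+T\,t_q)$.
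\end{theorem}

From it we derive the graph algorithms that form Theorem~1.1 of \cite{BKM}. This derivation, like the original one, takes known oblivious algorithms and known sparsification tools as its input.

\begin{theorem}\label{thm:app}
Fix a constant $\epsilon>0$ and an integer $i\ge1$. In a weighted graph with $n$ vertices and currently $m$ edges, subject to edge insertions and deletions by an adaptive adversary, the following approximations can be maintained with the given amortized time per update or query:
\begin{itemize}
\item \textbf{Global minimum cut:} factor $1+\epsilon$ in time $\Otil(n^{3/4})$.
\item \textbf{All-pairs effective resistance:} factor $1+\epsilon$ in time $n^{3/4+o(1)}$.
\item \textbf{All-pairs distances:} factor $\log^{3i+O(1)}n$ in time $n^{1/2+1/(2i)+o(1)}$, and factor $\log n\cdot\poly(\log\log n)$ in time $\Otil(m^{4/5})$.
\end{itemize}
\end{theorem}

The separation results of \cite{BKM} are independent of the reduction, and we do not treat them.

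\paragraph{Earlier proofs.}
The proof in \cite{BKM} regards the random seeds of the copies as a database. It invokes a private median algorithm, amplification of privacy by sampling, advanced composition \cite{DRV}, and the theorem that privacy implies generalization \cite{DFH,BNS}. Later expositions \cite{CSW,WZ} also go through privacy and generalization. Jung et al.~\cite{JLN} simplified the last of the four ingredients.

The work closest to ours is Blanc's median mechanism for adaptive data analysis \cite[Section~1.2.2]{Bla}, which yields the reduction when it is applied to the seeds. It splits the sample into groups and performs a binary search, drawing one vote from each group per comparison. Its analysis passes from a leave-many-out stability notion to mutual information, from there to expected bias, and from there to high probability by a direct product theorem. Blanc remarks that the mechanism would be simpler without groups, but that his technique would then give a guarantee only in expectation. Our algorithm is this simpler mechanism with randomized response \cite{War} added to each vote. The added noise lets one calculation replace the whole chain, and high probability comes out directly.

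\subsection{Technical Overview}

\paragraph{The reduction.}
Every bit that our algorithm extracts from the copies is a \emph{poll}. Half of the time a poll is a fair coin, and otherwise it is the opinion of one random copy. There are $N=\Otil(T)$ polls in all.

For the analysis, divide the copies into $\ell$ blocks of logarithmic size $k$. \emph{Mute} one block, meaning that its opinions are replaced by coins. In the muted game the adversary is oblivious as far as this block is concerned, so the block is mostly correct except with probability $e^{-\Omega(k)}$. Muting shifts the bias of each poll by $O(1/\ell)$. Because the bias stays away from $0$ and $1$, the second moment of the likelihood ratio between the two games grows by a factor of only $1+O(1/\ell^2)$ per poll. By Cauchy--Schwarz, the block is also mostly correct in the real game once $N/\ell^2$ is a small multiple of $k$. This is where $\sqrt T$ comes from. A union bound over the blocks finishes the argument.

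The calculation with second moments is the standard way to use R\'enyi divergence of order two, in lattice cryptography \cite{LSS} and in R\'enyi differential privacy \cite{Mir}. Binary search for a stable median and comparison with a leave-out experiment appear in the work of Feldman and Steinke \cite{FS17,FS18}. Noisy single-sample votes appear in the work of Fish, Reyzin and Rubinstein \cite{FRR}. What we add is the choice of experiment. A block of logarithmic size is small enough to be muted cheaply and large enough for a union bound, so no general theorem on generalization is needed.

\paragraph{The applications.}
To make the bounds for cuts and resistances independent of $m$, the authors of \cite{BKM} introduce a ``blinking'' adversary and a sparsifier that can be refreshed. We keep their idea, which builds on \cite{BBG}, of sampling from a dynamic expander decomposition. However, we treat the table of sampling probabilities as the \emph{input}. Sampling then becomes part of an ordinary oblivious algorithm, and no intermediate adversary is required. Stronger tools exist today, such as adaptive $(1\pm\epsilon)$-sparsifiers \cite{PYZ} and deterministic distance oracles \cite{HLS}. We use neither.

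\section{Preliminaries}\label{sec:prelim}

\paragraph{Approximation.}
For $\gamma\ge1$, a number $z$ is a \emph{$\gamma$-approximation} of $y$ if it lies between $y$ and $\gamma y$. We allow $g$ to be undefined on some inputs. On those, every answer counts as correct.

\paragraph{Copies.}
The current input is stored once, and all copies of an algorithm may read it. The \emph{seed} of a copy is its random tape. After each query we undo the query's changes to the state of the copy, which costs $O(t_q)$ time. Thus the answer of a copy at step $i$ depends only on its seed and on $x_0,u_1,\dots,u_i$. A copy that exceeds its time bound is stopped and answers $0$. If the time bounds are themselves probabilistic, such a stop is counted as an error.

\paragraph{Hoeffding's inequality \cite{Hoe}.}
If each of $k$ independent events has probability at most $\mu$, then for every $\eta>0$ the probability that at least $(\mu+\eta)k$ of them occur is at most $e^{-2\eta^2k}$.

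\section{A Generic Reduction}

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $\delta\in(0,1)$ and $U>1$, and let $g$ take values in $[-U,-\frac1U]\cup\{0\}\cup[\frac1U,U]$. Suppose that, for every fixed initial input and sequence of $T$ updates, an algorithm $\A$
\begin{itemize}
\item spends at most $\ttot$ time on preprocessing and updates together, and
\item answers a query in time $t_q$, returning a $\gamma$-approximation of $g$ on the current input with probability at least $9/10$.
\end{itemize}
Then there is an algorithm $\A'$ with total time $\Otil(\sqrt T\,\ttot+T\,t_q)$ such that, against any adaptive adversary, with probability at least $1-\delta$, its output $z_i$ is a $\gamma(1+\alpha)$-approximation of $g(x_i)$ for all $i\le T$. Restarting $\A'$ after every $T$ updates handles sequences of any length in amortized time $\Otil(\ttot/\sqrt T+t_q)$, with failure probability at most $\delta$ per phase. In this section $\Otil$ hides factors $\polylog\big(\frac{T\log U}{\alpha\delta}\big)$.
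\end{theorem}

\paragraph{Rounding.}
We may assume $\alpha\le1$. Take the grid formed by $0$ and the numbers $\pm(1+\alpha)^j/U$ for $0\le j\le\lceil2\log_{1+\alpha}U\rceil$. Extend it upwards until its size is a power of two, say $2^d$. Then $d=O(\log(2+\frac{\log U}{\alpha}))$. We identify the grid points, in increasing order, with $0,\dots,2^d-1$.

Clip every answer of $\A$ to $[-U,U]$ and round it away from zero to the grid. A $\gamma$-approximation of $g(x_i)$ then lands in the set $I_i$ of grid points that $\gamma(1+\alpha)$-approximate $g(x_i)$. The set $I_i$ is a nonempty \emph{interval} of the grid. A copy of $\A$ is \emph{wrong} at step $i$ if its rounded answer is outside $I_i$.

\paragraph{Algorithm $\A'$ Description.}
Run $c$ independent copies of $\A$ and give every update to all of them. For a grid point $\theta$, define:
\begin{quote}
$\textsc{Poll}(\theta)$: With probability $1/2$, return a uniform bit. Otherwise query a uniformly random copy, and return $1$ if its rounded answer is at least $\theta$ and $0$ if it is not.
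\end{quote}
After each update, start with the whole grid as the \emph{range} and halve the range $d$ times. To halve it, let $\theta$ be the first point of its upper half and call $\textsc{Poll}(\theta)$ independently $k$ times. Keep the upper half if more than $k/2$ calls return $1$, and the lower half otherwise. Output the one point that remains.

\paragraph{Specifying Parameters.}
We set
\[
\ell=5\big\lceil\sqrt{Td}\,\big\rceil,\qquad
k=\Big\lceil64\ln\frac{T(\ell+d)}{\delta}\Big\rceil,\qquad
c=k\ell .
\]
The algorithm makes exactly $N=Tdk$ polls, and $N/\ell^2\le k/25$.

\paragraph{Total Update Time.}
A poll takes one query and $\poly(d)$ arithmetic operations for rounding. Since $d,k=\Otil(1)$, the total time is
\[
O\big(c\,\ttot+N(t_q+\poly(d))\big)=\Otil(\sqrt T\,\ttot+T\,t_q).
\]
(The number $dk$ of polls per update is a product of two logarithms, where \cite{BKM} has their sum. This difference is absorbed by the $\Otil$ in the theorem.)

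\paragraph{Accuracy Against an Adaptive Adversary.}
By fixing its coins, we may assume that the adversary is deterministic. Let $R$ be the list of all seeds, and let $\pi\in\{0,1\}^N$ be the list of all poll results. The results before a given poll determine all earlier outputs. Hence they determine the updates made so far and the threshold of that poll.

Split the copies into $\ell$ fixed blocks of size $k$. For a block $B$, the \emph{muted game} is the real game with one change: a poll that picks a copy in $B$ returns a uniform bit. We write $\Pr$ for the real game and $\Pr_B$ for the muted one.

\begin{lemma}\label{lem:mute}
For every block $B$ and every event $F$ determined by $(R,\pi)$, we have $\Pr[F]^2\le e^{k/75}\Pr_B[F]$.
\end{lemma}

\begin{proof}
Fix $R$. Let $P_R(\sigma)$ and $Q_R(\sigma)$ be the probabilities that $\pi$ starts with the string $\sigma$ in the real and in the muted game. Given such a prefix, the next bit is $1$ with some probability $p$ in the real game and $q$ in the muted game. The fair coin ensures $p,q\in[\frac14,\frac34]$. A poll picks a copy in $B$ with probability $\frac1{2\ell}$, and muting then changes its expected value by $\frac12$. So $|p-q|\le\frac1{4\ell}$, and
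\[
\frac{p^2}{q}+\frac{(1-p)^2}{1-q}=1+\frac{(p-q)^2}{q(1-q)}\le1+\frac1{3\ell^2}.
\]
When $\sigma$ is replaced by its two one-bit extensions, the term $P_R(\sigma)^2/Q_R(\sigma)$ is multiplied by the left-hand side. Starting from the empty string and extending $N$ times gives
\[
\sum_{\pi}\frac{P_R(\pi)^2}{Q_R(\pi)}\le\Big(1+\frac1{3\ell^2}\Big)^N\le e^{k/75}.
\]
The seeds have the same distribution in both games, so by Cauchy--Schwarz,
\[
\Pr[F]^2=\Big(\E_R\sum_\pi\mathbf 1_F\,P_R(\pi)\Big)^2
\le\Big(\E_R\sum_\pi\frac{P_R(\pi)^2}{Q_R(\pi)}\Big)\Big(\E_R\sum_\pi\mathbf 1_F\,Q_R(\pi)\Big)
\le e^{k/75}\,{\Pr}_B[F].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:good}
For each step $i$, the probability that at least $c/4$ copies are wrong at step $i$ is at most $\ell e^{-k/64}$.
\end{lemma}

\begin{proof}
Fix a block $B$, and let $F$ be the event that at least $k/4$ of its copies are wrong at step $i$. In the muted game, $\pi$ is independent of the seeds in $B$. Conditioning on $\pi$ therefore fixes the updates and leaves these seeds fresh. Each copy in $B$ is then wrong independently with probability at most $1/10$. Hoeffding's inequality with $\eta=3/20$ gives $\Pr_B[F]\le e^{-9k/200}$. By Lemma~\ref{lem:mute},
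\[
\Pr[F]^2\le e^{k/75-9k/200}\le e^{-k/32}.
\]
If a quarter of all copies are wrong, then a quarter of the copies in some block are wrong. A union bound over the $\ell$ blocks proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call step $i$ \emph{good} if fewer than $c/4$ copies are wrong at it. A halving at step $i$ \emph{errs} if the range meets $I_i$ before the halving but not after it. If no halving errs, then $z_i\in I_i$ for all $i$.

Consider one halving at step $i$. Condition on $R$ and on all earlier polls. This fixes the range and $I_i$, and it fixes whether the step is good. Suppose that it is. An error is possible only if exactly one half of the range meets $I_i$. In that case the whole interval $I_i$ lies on one side of the threshold, so every copy that is not wrong votes for that half. Each of the $k$ independent polls thus votes for the other half with probability at most $\frac12\cdot\frac12+\frac12\cdot\frac14=\frac38$. By Hoeffding's inequality with $\eta=1/8$, the halving errs with probability at most $e^{-k/32}$.

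There are $T$ steps and $Td$ halvings. With Lemma~\ref{lem:good}, the probability of any incorrect output is at most
\[
T\ell e^{-k/64}+Tde^{-k/32}\le T(\ell+d)e^{-k/64}\le\delta .
\]
After a restart the seeds are new. Conditioned on the past, the same analysis applies to the next phase.
\end{proof}

\section{Applications to Dynamic Graph Algorithms}

This section proves Theorem~\ref{thm:app}. Graphs are simple and undirected, weights are positive integers bounded by $\poly(n)$, and there are $\poly(n)$ operations. Now $\Otil$ hides factors $\polylog(n)$. We apply Theorem~\ref{thm:main} with constant $\alpha$, with $U=\poly(n)$ and with $\delta=1/\poly(n)$, so the algorithms succeed with high probability. The cost of one phase is counted as preprocessing.

For the all-pairs problems, the input includes a pair of vertices, and asking about $(s,t)$ is an update that sets this pair. We choose $U$ larger than $\gamma(1+\alpha)$ times every finite value and encode $\infty$ as $U$. An output of at least $U$ is then read as $\infty$.

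\subsection{Known Ingredients}

We use four algorithms whose guarantees hold with high probability against an oblivious adversary. The first three are the ones used in \cite[Section~4.1]{BKM}, with the same bounds.
\begin{description}
\item[(A1)] \cite[Theorem~11]{Tho} A $(1+\epsilon)$-approximation of the global minimum cut can be maintained with preprocessing time $\Otil(m+n)$, update time $\Otil(\sqrt n)$ and query time $O(1)$.
\item[(A2)] \cite[proof of Theorem~8.1]{CGH} For $\beta\in(0,1)$ and an integer $h\ge1$, effective resistances can be $(1+\epsilon)$-approximated with preprocessing time $\Otil(m\beta^{-5})$, amortized update time $\beta^{-2h+3}\log^{O(h)}n$ and query time $n\beta^h\log^{O(h)}n$.
\item[(A3)] \cite[Lemma~7.15 and proof of Theorem~7.1]{CGH} For a parameter $j$, distances can be approximated within $\log n\cdot\poly(\log\log n)$ with total time $\Otil(m^2/j)$ for preprocessing and $O(j)$ updates, and query time $\Otil(j)$.
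\item[(A4)] \cite{FGNS} For a constant $\rho\in(0,1)$, starting from the empty graph, distances can be approximated within $(256/\rho^2)^{4/\rho}$ with amortized update time $\Otil(n^\rho)$ and query time $\Otil(n^{\rho/8})$.
\end{description}
We also use three sparsification tools, as does \cite{BKM} in some form. The first two hold with high probability against an adaptive adversary.
\begin{description}
\item[(S1)] \cite[Theorem~1.1]{BBG} A subgraph with $\Otil(n)$ edges that preserves all distances within a factor $\polylog(n)$ can be maintained explicitly in amortized time $\Otil(1)$.
\item[(S2)] \cite[Theorem~4.3]{BBG} For some $\phi=1/\polylog(n)$, one can maintain a partition of the edges of an unweighted graph into \emph{pieces} of conductance at least $\phi$, whose vertex counts sum to $\Otil(n)$. Pieces are created and dissolved, and in between they only lose edges and isolated vertices. Preprocessing takes time $\Otil(m)$. An update takes amortized time $\Otil(1)$, which includes listing the changes.
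\item[(S3)] \cite{SS}, \cite[Lemma~4]{CLM} Let $R_G(e)$ be the effective resistance between the endpoints of $e$. For an absolute constant $C$, suppose that every edge satisfies
\begin{equation}\label{eq:sound}
1\ge p_e\ge\min\{1,\;C\epsilon^{-2}\log n\cdot w_eR_G(e)\}.
\end{equation}
Keep each edge independently with probability $p_e$, giving it weight $w_e/p_e$. With probability at least $1-1/n$, the Laplacian of the sample is between $1-\epsilon$ and $1+\epsilon$ times that of $G$. All cut values and effective resistances are then preserved within $1\pm O(\epsilon)$.
\end{description}

\subsection{Applying the Generic Reduction}

\begin{corollary}[All-pairs distances]\label{cor:dist}
Both distance bounds of Theorem~\ref{thm:app} hold.
\end{corollary}

\begin{proof}
For a phase that starts with $m$ edges, apply Theorem~\ref{thm:main} to (A3) with $j=T=\lceil m^{4/5}\rceil$. Unless $m=O(1)$, when we answer directly, the number of edges stays $\Theta(m)$ during the phase. We have $\ttot=\Otil(m^{6/5})$ and $t_q=\Otil(m^{4/5})$, so the amortized time is $\Otil(m^{4/5})$.

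For the other bound, let the input be the subgraph from (S1). Present each batch of changes with the deletions first, so that it always has $\Otil(n)$ edges. Apply Theorem~\ref{thm:main} with $T=n$ to (A4) with $\rho=1/(2i)$, where a copy preprocesses by inserting the current edges one by one.\footnote{At this point \cite{BKM} uses the oracle of \cite{FGH}, with $\ttot=(m+T)m^{1/i+o(1)}$. Since $(m+T)/\sqrt T\ge2\sqrt m$, that bound alone gives the exponent $1/2+1/i$. We use the later oblivious oracle (A4) to reach the stated exponent from a black-box guarantee.} Then $\ttot=\Otil(n^{1+\rho})$ and $t_q=\Otil(n^{\rho/8})$, so the amortized time is $\Otil(n^{1/2+1/(2i)})$. The approximation factor is $\polylog(n)$, with an exponent that does not depend on $i$.
\end{proof}

\subsection{Speed up via Sampling Tables}

A \emph{table} lists the edges of a graph as triples $(e,w_e,p_e)$. Each $p_e$ is a power of two in $[1/n,1]$, and $\sum_ep_e=\Otil(n)$. The triples are stored in $O(\log n)$ arrays, one for each value of $p_e$. An update inserts or deletes one triple. A table is \emph{sound} if \eqref{eq:sound} holds for the graph that it lists.

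\begin{lemma}\label{lem:table}
Against an adaptive adversary, with high probability, one can maintain a table that lists $G$ and is sound whenever an update to $G$ has been fully processed. Preprocessing takes time $\Otil(m+n)$. An update to $G$ takes $\Otil(1)$ amortized time and causes $\Otil(1)$ amortized table updates.
\end{lemma}

\begin{proof}
Run (S2) separately on each of the $O(\log n)$ weight classes $[2^j,2^{j+1})$, ignoring the weights. In each piece, a vertex $u$ stores a number $D(u)$, initially its degree $\deg(u)$ in that piece. When $\deg(u)\le D(u)/2$, we reset $D(u)$ to $\deg(u)$. Thus $\deg(u)\le D(u)\le2\deg(u)$. Put $\lambda=8C\phi^{-2}\epsilon^{-2}\log n$. For an edge $e=uv$ of the piece, let $p_e$ be
\[
\min\Big\{1,\;\lambda\Big(\frac1{D(u)}+\frac1{D(v)}\Big)\Big\}
\]
rounded up to a power of two. A reset changes at most $\deg(u)$ triples, and at least that many edges at $u$ have left the piece since $D(u)$ was last set. The time bound therefore follows from (S2).

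A piece contributes at most $2\lambda\sum_u\deg(u)/D(u)$ to $\sum_ep_e$, which is at most $2\lambda$ per vertex. Hence $\sum_ep_e=\Otil(n)$. We perform each batch of table updates with the deletions first, so this bound also holds in the middle of a batch.

By Cheeger's inequality, the normalized Laplacian of a piece has spectral gap at least $\phi^2/2$. With unit weights, the resistance between $u$ and $v$ in the piece is therefore at most $2\phi^{-2}(1/\deg(u)+1/\deg(v))$. All true weights in the piece are at least $w_e/2$. Adding edges or raising weights cannot increase a resistance, so
\[
w_eR_G(e)\le\frac4{\phi^2}\Big(\frac1{\deg(u)}+\frac1{\deg(v)}\Big)\le\frac8{\phi^2}\Big(\frac1{D(u)}+\frac1{D(v)}\Big).
\]
This gives \eqref{eq:sound}.
\end{proof}

\begin{corollary}[Global minimum cut and effective resistance]\label{cor:cut}
The first two bounds of Theorem~\ref{thm:app} hold.
\end{corollary}

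\begin{proof}
Let the inputs be tables. On a sound table, let $g$ be the minimum cut value, or the requested resistance, of the listed graph. On other tables, leave $g$ undefined. Set $T=\lceil\sqrt n\,\rceil$.

We describe an oblivious algorithm $\A$. It first draws a sample $H$ as in (S3). It does so by jumping through each array with geometrically distributed gaps, which takes expected time $\Otil(1+\sum_ep_e)=\Otil(n)$. A triple inserted later joins $H$ with probability $p_e$, and a deleted triple leaves $H$. With independent coins, $\A$ runs (A1) or (A2) on $H$. The weights of $H$ are again integers bounded by $\poly(n)$.

For a fixed sequence of table updates, $H$ is at every step an independent sample of the current table. By Markov's inequality, with probability at least $99/100$ the initial sampling takes time $\Otil(n)$, and then $H$ has $\Otil(n)$ edges throughout the $T$ updates. By (S3), after rescaling its answers, $\A$ returns a $(1+O(\epsilon))$-approximation of $g$ with probability at least $9/10$. Its time bounds are as follows.
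\begin{itemize}
\item With (A1), $\ttot=\Otil(n+T\sqrt n)=\Otil(n)$ and $t_q=O(1)$.
\item With (A2), take $h=\lceil\log\log n\rceil$ and $\beta=n^{-1/(4h)}$. Both $1/\beta$ and $\log^{O(h)}n$ are $n^{o(1)}$. So $\ttot=(n+T\sqrt n)\,n^{o(1)}=n^{1+o(1)}$ and $t_q=n^{3/4+o(1)}$.
\end{itemize}
Theorem~\ref{thm:main} with $\alpha=\epsilon$ now gives amortized time $\Otil(n^{3/4})$ and $n^{3/4+o(1)}$, respectively, per table update.

Feed the resulting algorithm $\A'$ with the table of Lemma~\ref{lem:table}. The graph adversary together with the table maintenance is an adaptive adversary for $\A'$. Likewise, the graph adversary together with $\A'$ is an adaptive adversary for Lemma~\ref{lem:table}. So both guarantees hold. We report answers only when an update to $G$ has been fully processed, and at those times the table is sound. Dividing $\epsilon$ by a constant completes the proof.
\end{proof}

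Corollaries~\ref{cor:dist} and~\ref{cor:cut} together prove Theorem~\ref{thm:app}.

\end{document}
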